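\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\IP}{\mathbb P}
\newcommand{\IC}{\mathbb C}
\newcommand{\ko}{\mathcal O}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
\newcommand{\ki}{\mathcal I}
\newcommand{\kj}{\mathcal J}
\newcommand{\kl}{\mathcal L}
\newcommand{\km}{\mathcal M}
\newcommand{\kn}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{\mathcal{E}\mathit{nd}}

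\title{Tschirnhausen bundles of triple covers of algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a sharp numerical criterion for a general stable rank two bundle of large discriminant, on any smooth projective surface, to be the Tschirnhausen bundle of a smooth triple cover. On the plane it reads $c_1>0$ and $10c_2\leq 3c_1^2+3c_1+2$, and it is valid for all but finitely many Chern classes.

We also find all Chern classes on the plane for which every semistable bundle occurs. Finally, we correct the criterion of Istrati, Pokora and Rollenske for nearly split bundles and extend it from the plane to polarised surfaces.
\end{abstract}
\subjclass[2020]{14E20, 14J60, 14C20}
\keywords{triple covers, Tschirnhausen bundle, stable bundles, interpolation}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

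A triple cover $f\colon T\to S$ of smooth surfaces has a rank two Tschirnhausen bundle $\ke=(f_*\ko_T/\ko_S)^\vee$. By the work of Miranda \cite{Mi} and of Casnati and Ekedahl \cite{CE}, the cover is recovered from a section of
\[ \kg(\ke):=\Sym^3\ke\otimes\det\ke^\vee .\]
To use this as a source of surfaces, one has to know which bundles are \emph{admissible}, that is, come from a cover with $T$ smooth and connected.

It suffices that $\kg(\ke)$ is globally generated and $H^0(\ke^\vee)=0$. Thus every rank two bundle has admissible twists (see \cite{DP} for an analogue in all ranks over curves), and the real question is where admissibility begins. Istrati, Pokora and Rollenske \cite{IPR} study it for \emph{nearly split} bundles, the quotients of a sum of three line bundles, and their main theorem is a numerical criterion for these on $\IP^2$. Faenzi, Polizzi and Vall\`es \cite{FPV} treat certain Steiner bundles on $\IP^2$, and Garbagnati and Penegini \cite{GP} give examples on K3 surfaces. All these bundles have a special shape. Our main result answers the question for the general stable bundle, on any surface. Write $\Delta=4c_2-c_1^2$ for the discriminant.

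\begin{main}\label{A}
Let $S$ be a smooth projective surface, $A$ an ample divisor and $D$ any divisor. There is a constant $\Delta_0$ with the following property. Let $\ke$ be a general $\mu$-stable rank two bundle with determinant $\ko_S(D+mA)$, where $m\in\mathbb Z$ is arbitrary, and with discriminant $\Delta\geq\Delta_0$. Then the following are equivalent:
\begin{enumerate}
\item $\ke$ is admissible;
\item $H^0(S,\kg(\ke))\neq0$;
\item $c_1.A>0$ and $10c_2<3c_1^2-c_1.K_S+4\chi(\ko_S)$.
\end{enumerate}
If they hold, then $\kg(\ke)$ has no higher cohomology.
\end{main}

It follows that, for all but finitely many Chern classes, the general stable bundle on $\IP^2$ is admissible if and only if
\begin{equation}\label{eq: plane}
c_1>0\quad\text{and}\quad 10c_2\leq 3c_1^2+3c_1+2,
\end{equation}
see Corollary \ref{cor: plane}. This is out of reach of global generation: when equality holds, the rank four bundle $\kg(\ke)$ has only a pencil of sections. Exceptions with small Chern classes do exist (Example \ref{exam: exceptions}). We do not list them all, and we do not make $\Delta_0$ explicit.

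If we ask for all bundles instead of the general one, then the answer on the plane is complete.

\begin{main}\label{B}
Let $c_1>0$ and $c_2$ be integers with $4c_2\geq c_1^2$. Every $\mu$-semistable rank two bundle on $\IP^2$ with these Chern classes is admissible if and only if
\[ 4c_2\leq c_1^2+c_1\quad\text{and}\quad (c_1,c_2)\neq(4,5).\]
\end{main}

The bundles that make this bound sharp are nearly split. For those we prove the following version of the main theorem of \cite{IPR}.

\begin{main}\label{C}
Let $A$ be an ample, base point free divisor on a smooth projective surface $S$, and let $\ke$ be a vector bundle with a resolution
\[ 0\longrightarrow\ko_S(dA)\xrightarrow{(\gamma_1,\gamma_2,\gamma_3)}\bigoplus_{i=1}^3\ko_S((d+a_i)A)\longrightarrow\ke\longrightarrow0,\qquad a_1\geq a_2\geq a_3\geq1.\]
Put $C_i=Z(\gamma_i)$. Then $\ke$ is admissible if and only if one of the following holds:
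\begin{enumerate}
\item $d+2a_3\geq a_1+a_2$;
\item $d+a_3\geq a_1$ and $C_3$ is reduced;
\item $d+a_3=a_2$, $d+2a_2\geq a_1+a_3$, and $C_3$ is smooth at the points of $C_2\cap C_3$.
\end{enumerate}
\end{main}

On surfaces other than the plane, the corresponding criterion in \cite[Section 5]{IPR} only concerns covers that are global complete intersections. On the plane, the version of \cite{IPR} cited here has $d+a_3\geq a_2$ in (iii) and no reducedness in (ii). Both changes are necessary, see Example~\ref{exam: correction}. Theorem \ref{C} is proved in Section \ref{sect: covers}, following the analysis of the base curve in \cite{IPR}.

For Theorem \ref{A} we first degenerate, in Section \ref{sect: modifications}, the general bundle to a modification of a split bundle $\kf$ at $n$ points. Sections of $\kg(\ke)$ then become surfaces in the threefold $\IP(\kf)$ with $n$ general triple points. In Section \ref{sect: triple points} we show that such a surface deforms to a smooth triple cover if it is finite over $S$ and has no worse singularities. The resulting interpolation problem is solved in Section \ref{sect: conditions}. We move the points towards the two coordinate sections of $\IP(\kf)$, in the spirit of the differential Horace method of Alexander and Hirschowitz \cite{AH}, and then apply their asymptotic vanishing theorem on $S$. The speeds are chosen so that, at almost every point, one of the ten limit conditions keeps a free parameter. This freedom is what controls the singularities, even if only a pencil of surfaces remains. The numerical data are chosen in Section \ref{sect: asymptotics}, and Section \ref{sect: planes} deals with triple planes.

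The cohomological part of Theorem \ref{A} is a counterpart, for the symmetric cube, of the results of G\"ottsche and Hirschowitz \cite{GH} on general bundles on $\IP^2$ and of Coskun, Huizenga and Kopper \cite{CHK} on their tensor products.

\subsection*{Notation and conventions}
The ground field is $\IC$, and $S$ is a smooth connected projective surface. Stability refers to the polarisation $A$. The space $\IP(\ke)$ parametrises rank one quotients, so local sections of $\ke$ are linear forms on its fibres. A subscript $0$ on $\End$ or $\Ext$ denotes the traceless part. Riemann--Roch gives, for a rank two bundle,
\begin{equation}\label{eq: RR}
\chi(\kg(\ke))=3c_1^2-c_1.K_S+4\chi(\ko_S)-10c_2 ,
\end{equation}
and we have $\kg(\ke\otimes\kl)=\kg(\ke)\otimes\kl$ for every line bundle $\kl$.

\section{Modifications of split rank two bundles}\label{sect: modifications}

Let $\kf=\kl_1\oplus\kl_2$, and let $Q_n\subset\IP(\kf)^n$ be the open set of tuples $q=(q_1,\dots,q_n)$ whose images $p_1,\dots,p_n\in S$ are distinct. Each $q_i$ is a quotient $\kf\to\IC_{p_i}$, and we set
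\[ \ke_q=\ker\Bigl(\kf\to\bigoplus_{i=1}^n\IC_{p_i}\Bigr).\]
This is a torsion-free sheaf with $\det\ke_q=\det\kf$ and $c_2(\ke_q)=c_2(\kf)+n$.

Near $p_i$ choose a basis $u,v$ of $\kf$ with $v(q_i)=0$, and let $\fm$ be the ideal of $p_i$. Then $\ke_q=\fm u\oplus\ko v$. Since $\Sym^k\fm=\fm^k$, we get
\[ \Sym^3\ke_q=\fm^3u^3\oplus\fm^2u^2v\oplus\fm uv^2\oplus\ko v^3 .\]
Hence $\kg(\ke_q)\subset\kg(\kf)$ has colength $10n$, and its sections are the relative cubics on $\IP(\kf)$ with multiplicity at least three at every $q_i$.

The next lemma is a standard argument from the theory of moduli of sheaves, compare \cite{OG} and \cite[Chapter 9]{HL}. Fix a smooth curve $C$ of genus at least two in a multiple of $|A|$.

\begin{lem}\label{lem: stable}
If $n\geq h^0(\End_0\kf\otimes\omega_S(C))$ and $q$ is general, then the versal deformation of $\ke_q$ with fixed determinant has a smooth base, and its general member is $\mu$-stable.
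\end{lem}
\begin{proof}
A traceless map $\ke_q\to\ke_q\otimes\omega_S(C)$ extends to a section of $\End_0\kf\otimes\omega_S(C)$ preserving the line $\ker q_i\subset\kf(p_i)$ for all $i$. A non-zero traceless section does not preserve a general line in a general fibre. So each $q_i$ lowers the dimension of the space of such sections, until that space is zero. By Serre duality, $\Ext^2(\ke_q,\ke_q(-C))_0$ and $\Ext^2(\ke_q,\ke_q)_0$ vanish.

The base is therefore smooth. As $C$ misses the $p_i$, the restriction
\[\Ext^1(\ke_q,\ke_q)_0\to H^1(C,\End_0(\ke_q|_C))\]
is surjective, so the family restricts to a versal family on $C$. Every bundle on $C$ deforms, with fixed determinant, to a stable one. Thus the general member is stable on $C$, and hence $\mu$-stable.
\end{proof}

We will combine this with the following result.

\begin{thm}[{Gieseker--Li \cite{GL}, O'Grady \cite{OG}; see \cite[Chapter 9]{HL}}]\label{thm: irreducible}
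For a fixed polarisation and determinant, and for $c_2\gg0$, the moduli space of semistable rank two sheaves on $S$ is irreducible, and its general point is a $\mu$-stable vector bundle.
\end{thm}

Since versality is an open condition, for such $c_2$ the family in Lemma \ref{lem: stable} dominates the moduli space.

\section{Triple covers}\label{sect: covers}

\subsection{The structure theorem and a criterion for admissibility}

\begin{thm}[Miranda \cite{Mi}, Casnati--Ekedahl \cite{CE}]\label{thm: CE}
Let $\ke$ be a rank two bundle on $S$. A nowhere vanishing section of $\kg(\ke)$ cuts out a triple cover $T\subset\IP(\ke)$ of $S$ with Tschirnhausen bundle $\ke$, and every smooth triple cover arises in this way. The cover is connected if $H^0(\ke^\vee)=0$. If $\kg(\ke)$ is globally generated, then its general section defines a smooth triple cover.
\end{thm}

We need a variant of the last statement that allows for a base curve.

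\begin{lem}\label{lem: base curve}
Let $\ke'\subset\ke$ be rank two bundles such that $\ke/\ke'$ is a line bundle on an effective divisor $C'$, and let $\Gamma=\IP(\ke/\ke')\subset\IP(\ke)$. Assume that $H^0(\ke^\vee)=0$ and that $\Sym^3\ke'\otimes\det\ke^\vee$ is globally generated. Assume also that there is $\eta_1\in H^0(\kg(\ke))$ such that
\begin{enumerate}
\item the divisor of $\eta_1$ in $\IP(\ke)$ contains $\Gamma$ and is smooth along $\Gamma$;
\item the binary cubic $\eta_1(x)$ is a cube (possibly zero) for only finitely many $x\in C'$.
\end{enumerate}
Then $\ke$ is admissible.
\end{lem}
\begin{proof}
Let $\eta=\eta_1+\eta'$ with $\eta'\in H^0(\Sym^3\ke'\otimes\det\ke^\vee)$ general. The sections $\eta'$ have no common zero outside $\Gamma$ and vanish to order three along $\Gamma$. So the divisor of $\eta$ is smooth, by Bertini's theorem and (i).

For $x\notin C'$ the values $\eta'(x)$ fill the four-dimensional fibre of $\kg(\ke)$, so $\eta$ has no zero on $S\setminus C'$. For $x\in C'$ they fill a line spanned by a cube. By (ii) only finitely many points of $C'$ can be zeros of $\eta$, and for general $\eta'$ none of them is.
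\end{proof}

\subsection{Warm-up: nearly split Tschirnhausen bundle}

\begin{proof}[Proof of Theorem \ref{C}]
Let $u,v,w$ be the linear forms on $\IP(\ke)$ given by the three summands, so that $\gamma_1u+\gamma_2v+\gamma_3w=0$. The monomial $u^iv^jw^k$, where $i+j+k=3$, defines a map
\[\ko_S\bigl((d+(i-1)a_1+(j-1)a_2+(k-1)a_3)A\bigr)\to\kg(\ke),\]
and the sum of these maps is surjective. Let $\ke'\subset\ke$ be the sum of the first two summands. Then $\ke/\ke'=\ko_{C_3}((d+a_3)A)$, and $\Gamma=\{u=v=0\}\cong C_3$ is a complete intersection in $\IP(\ke)$.

A section $\eta$ of $\kg(\ke)$ vanishing on $\Gamma$ satisfies $\eta\equiv w^2(fu+gv)$ modulo $\ki_\Gamma^2$, where
\[ f\in H^0(\ko_{C_3}((d+a_3-a_2)A)),\qquad g\in H^0(\ko_{C_3}((d+a_3-a_1)A)).\]
In the chart $w=1$, the cotangent space of $\IP(\ke)$ at the point of $\Gamma$ over $x\in C_3$ is the quotient of $T_x^*S\oplus\langle du,dv\rangle$ by $\gamma_1du+\gamma_2dv+d\gamma_3$. Hence the divisor of $\eta$ is singular at this point if and only if
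\begin{equation}\label{eq: singular}
f(x)=g(x)=0,\qquad\text{or}\qquad x\in\operatorname{Sing}C_3\ \text{ and }\ (f\gamma_2-g\gamma_1)(x)=0 .
\end{equation}

\emph{Sufficiency.} In all three cases $d+a_3\geq a_2>0$, so $\ke$ is ample and $H^0(\ke^\vee)=0$. In case (i) the bundle $\kg(\ke)$ is globally generated. In cases (ii) and (iii) we have $d+2a_2\geq a_1+a_3$, so $\Sym^3\ke'\otimes\det\ke^\vee$ is globally generated. Put $\eta_1=w^2(fu+gv)$, where $f,g$ are general sections on $S$ in case (ii), and $(f,g)=(1,0)$ in case (iii). Then \eqref{eq: singular} never holds. Moreover $f\gamma_2-g\gamma_1$ has finitely many zeros on $C_3$, and away from them $w$ and $fu+gv$ are independent. So Lemma \ref{lem: base curve} applies.

\emph{Necessity.} Let $\eta$ define a smooth connected cover $T$, and suppose that (i) fails. By Kodaira vanishing, $H^0(\ko_{C_3}(-lA))=0$ for $l>0$. As $\eta|_\Gamma$ is a section of $\ko_{C_3}((d-a_1-a_2+2a_3)A)$, it vanishes, and $f,g$ are defined. They are not both zero, so $d+a_3\geq a_2$. Now $f\gamma_2-g\gamma_1$ is a section of the ample bundle $\ko_{C_3}((d+a_3)A)$ and has a zero on every component. By \eqref{eq: singular}, the curve $C_3$ is reduced.

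If (ii) also fails, then $d+a_3<a_1$ and $g=0$. By \eqref{eq: singular}, $f$ has no zeros, which forces $d+a_3=a_2$, and $C_3$ is smooth where $\gamma_2=0$. Finally, the divisor $\{w=0\}$ is nef, because $\ke(-(d+a_3)A)$ is globally generated. The irreducible surface $T$ has degree three over $S$, so it is not a component of $\{u=0\}$. Since $\{u=w=0\}\cong C_2$, we obtain
\[ 0\leq T.\{u=0\}.\{w=0\}=(d-a_1+2a_2-a_3)\,A.C_2 .\]
Thus (iii) holds.
\end{proof}

\begin{exam}\label{exam: correction}
On $\IP^2$ take $(a_1,a_2,a_3)=(4,2,1)$. The bundle is admissible for $d=1$ and for $d\geq3$, but not for $d=2$. In that case $g=0$ and $f$ is a linear form on the line $C_3$, so every surface in the linear system is singular at some point of $\Gamma$. In particular, admissibility need not survive a positive twist. Similarly, the bundle with $(a_1,a_2,a_3)=(3,3,2)$ and $d=1$ is not admissible if $C_3$ is a double line.

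Both bundles satisfy the conditions stated in \cite{IPR}. The argument there finds, for each point of $\Gamma$, a section that is smooth at this point, which does not exclude a singularity moving along $\Gamma$.
\end{exam}

\section{Triple covers from triple points}\label{sect: triple points}

We return to the sheaves $\ke_q$ of Section \ref{sect: modifications}.

\begin{defin}
A section $\eta\in H^0(\kg(\ke_q))\subset H^0(\kg(\kf))$ is \emph{good} if
\begin{itemize}
\item[(G1)] its divisor in $\IP(\kf)$ is smooth away from the $q_i$, and at each $q_i$ its projectivised tangent cone is a smooth plane cubic;
\item[(G2)] it vanishes nowhere as a section of $\kg(\kf)$.
\end{itemize}
\end{defin}

Both conditions are open in families of pairs $(q,\eta)$. For (G1) this is seen by blowing up the $q_i$: it says that the total transform minus three times the exceptional divisor is smooth and transversal to the latter.

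\begin{prop}\label{prop: smoothing}
Let $(\ke_b)_{b\in B}$ be a flat deformation of $\ke_0=\ke_q$ with fixed determinant, over a smooth irreducible base, whose general member is locally free. For general $b$ we have $h^i(\kg(\ke_b))\leq h^i(\kg(\ke_q))$ for all $i$. If $H^1(\kg(\ke_q))=0$ and there is a good section, then $\kg(\ke_b)$ has a section defining a smooth triple cover.
\end{prop}
\begin{proof}
Let $\ke_B$ be the family, and shrink $B$ around $0$ whenever needed. Let $x,y$ be coordinates at $p_i$. Near $p_i$ the sheaf $\ke_q$ is generated by $e_1=xu$, $e_2=yu$, $e_3=v$, with the single relation $ye_1-xe_2$. By flatness, near $(p_i,0)$ the sheaf $\ke_B$ is the quotient of $\ko^3$ by one linear form $\gamma$ in $e_1,e_2,e_3$ extending this relation. So $\Sym^3\ke_B$ is the cokernel of multiplication by $\gamma$ from $\Sym^2\ko^3$ to $\Sym^3\ko^3$. This map is injective on the central fibre. Hence $\kg(\ke_B)$ is flat over $B$, and the first claim is semicontinuity.

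If $H^1(\kg(\ke_q))=0$, a good section $\eta$ extends to a section of $\kg(\ke_B)$. Let $\mathcal T\subset\IP(\ke_B)$ be its zero scheme. Over $(S\setminus\{p_1,\dots,p_n\})\times\{0\}$ the map $\mathcal T\to B$ is smooth and the map $\mathcal T\to S\times B$ is finite, by (G1) and (G2).

Near $(p_i,0)$ we have $\mathcal T=\{\gamma=\Phi=0\}\subset S\times B\times\IP^2$, where $\Phi$ is a cubic form in $e_1,e_2,e_3$ lifting the section. At $(p_i,0)$ the form $\Phi$ is the tangent cone of $\eta$ at $q_i$. It defines a smooth cubic by (G1), which misses $(0:0:1)$ by (G2). At a point of this cubic, the differential of $\gamma$ relative to $B$ is $e_1dy-e_2dx\neq0$, whereas that of $\Phi$ has a non-zero component along $\IP^2$. Thus $\mathcal T\to B$ is smooth along the whole central fibre, and by properness all nearby fibres $\mathcal T_b$ are smooth.

Finally, the cubic $\Phi$ stays smooth near $(p_i,0)$, so it contains no line. If $\ke_b$ is locally free, the fibres of $\IP(\ke_b)$ are lines in $\IP^2$. Hence $\mathcal T_b\to S$ is finite near the $p_i$ as well.
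\end{proof}

\section{Conditions for the existence of good sections}\label{sect: conditions}

In this section $A$ is very ample. Let $u,v$ now be the linear forms given by the summands of $\kf=\kl_1\oplus\kl_2$. Then
\[ W:=H^0(\kg(\kf))=\bigoplus_{i=0}^3H^0(\km_i)\,u^{3-i}v^i,\qquad \km_i=\kl_1^{2-i}\otimes\kl_2^{i-1}.\]
We say that a line bundle $\km$ \emph{interpolates} if it has no higher cohomology and $H^0(\km)\to H^0(\km|_Z)$ has maximal rank for every general union $Z$ of fat points of multiplicities at most three. Together with Serre vanishing, \cite[Theorem 1.1]{AH} gives the following.

\begin{thm}[Alexander--Hirschowitz]\label{thm: AH}
For every line bundle $\km$ on $S$ there is $l_0$ such that $\km(lA)$ interpolates for all $l\geq l_0$.
\end{thm}

Given a decomposition $n=n_1+n_2+n_3$ into non-negative integers, put
\begin{gather*}
\ell_0=6n_1+6n_3,\qquad \ell_1=3n_1+n_3,\qquad \ell_2=3n_2,\qquad \ell_3=6n_2+3n_3,\\
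\nu=\chi(\km_0)+\chi(\km_1)-\ell_0-\ell_1-n_2,\qquad
\nu'=\chi(\km_2)+\chi(\km_3)-\ell_2-\ell_3-n_1 .
\end{gather*}
Note that $\nu+\nu'=\chi(\kg(\kf))-10n=\chi(\kg(\ke_q))$.

\begin{prop}\label{prop: interpolation}
Assume that for $0\leq i\leq3$ the bundles $\km_i$, $\km_i(-A)$ and $\km_i(-2A)$ interpolate and that
\begin{equation}\label{eq: room}
\chi(\km_i(-A))\geq\ell_i+2n_3 .
\end{equation}
Let $q\in Q_n$ be general.
\begin{enumerate}
\item If $\nu,\nu'\leq0$, then $H^0(\kg(\ke_q))=0$.
\item If $\nu,\nu'\geq1$, then $\kg(\ke_q)$ has no higher cohomology and has a good section.
\end{enumerate}
\end{prop}
\begin{proof}
By Castelnuovo--Mumford regularity, the hypotheses imply:
\begin{itemize}
\item[$(*)$] if $\kj$ is the ideal of a general union of fat points of multiplicities at most three and of length at most $\ell_i+2n_3$, then $\kj\otimes\km_i$ is globally generated and $H^1(\kj\otimes\km_i)=0$.
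\end{itemize}
Let $Z_1,Z_2,Z_3\subset S$ be general sets of $n_1,n_2,n_3$ points, with ideals $\ki_1,\ki_2,\ki_3$ and union $Z$. The ideals
\[ \kj_0=\ki_1^3\ki_3^3,\qquad \kj_1=\ki_1^2\ki_3,\qquad \kj_2=\ki_2^2,\qquad \kj_3=\ki_2^3\ki_3^2\]
have colengths $\ell_0,\dots,\ell_3$, so $V_i:=H^0(\kj_i\otimes\km_i)$ has dimension $\chi(\km_i)-\ell_i$. It will be essential that $V_0,V_1$ do not depend on $Z_2$, and that $V_2,V_3$ do not depend on $Z_1$.

\smallskip
\emph{Step 1: the limit conditions.}
Trivialise $\kl_1$ and $\kl_2$ near each $p\in Z$, and let $z=v/u$ be the resulting fibre coordinate. Choose $\kappa_p\in\IC^*$. For $t\in\IC^*$ let $q(t)\in Q_n$ consist of the points $(p,\,z=\kappa_pt^{\alpha})$, where $\alpha=3,-3,1$ for $p$ in $Z_1,Z_2,Z_3$ respectively. Write an element of $W$ as
\begin{equation}\label{eq: rescaled}
\eta=g_0u^3+t^3g_1u^2v+t^3g_2uv^2+g_3v^3 .
\end{equation}
It has multiplicity at least three at the point over $p$ if and only if the restriction of $(z\partial_z)^k\eta$ to $z=\kappa_pt^\alpha$ lies in $\fm_p^{3-k}$ for $k=0,1,2$. Put $(s_0,\dots,s_3)=(0,\,3+\alpha,\,3+2\alpha,\,3\alpha)$ and $\varphi_i=\kappa_p^it^{s_i}g_i$, and order the indices so that $s_{i_0}<s_{i_1}<s_{i_2}\leq s_{i_3}$. After a triangular change the conditions become
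\begin{gather*}
t^{-s_{i_0}}\sum_i\varphi_i\in\fm_p^3,\qquad
t^{-s_{i_1}}\sum_i(i-i_0)\varphi_i\in\fm_p^2,\\
t^{-s_{i_2}}\sum_i(i-i_0)(i-i_1)\varphi_i\in\fm_p .
\end{gather*}
These are ten linear equations for $(g_0,\dots,g_3)$ whose coefficients are polynomials in $t$. At $t=0$ they read as follows.
\begin{center}
\begin{tabular}{ccl}
\toprule
$p$ in & $(s_0,s_1,s_2,s_3)$ & conditions at $t=0$\\
\midrule
$Z_1$ & $(0,6,9,9)$ & $g_0\in\fm_p^3$,\quad $g_1\in\fm_p^2$,\quad $g_2(p)+3\kappa_pg_3(p)=0$\\
$Z_2$ & $(0,0,-3,-9)$ & $g_3\in\fm_p^3$,\quad $g_2\in\fm_p^2$,\quad $3g_0(p)+\kappa_pg_1(p)=0$\\
$Z_3$ & $(0,4,5,3)$ & $g_0\in\fm_p^3$,\quad $g_3\in\fm_p^2$,\quad $g_1(p)=0$\\
\bottomrule
\end{tabular}
\end{center}
So the limit system consists of the independent conditions $g_i\in V_i$, together with $n_1$ equations on $V_2\oplus V_3$ and $n_2$ equations on $V_0\oplus V_1$. We call these last equations, the only ones that involve the $\kappa_p$, the \emph{links}.

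\smallskip
\emph{Step 2: proof of \textup{(i)}.}
Take the $\kappa_p$ general. A non-zero pair $(g_2,g_3)$ does not satisfy the link for a general $(p,\kappa_p)$. Since $\nu'\leq0$ means $n_1\geq\dim(V_2\oplus V_3)$, the links at $Z_1$ force $g_2=g_3=0$. In the same way the links at $Z_2$ force $g_0=g_1=0$. The system has no non-zero solution at $t=0$, hence none for general $t$. This proves (i).

\smallskip
\emph{Step 3: independence in case \textup{(ii)}.}
This time we choose the solution first and the parameters afterwards. Let $f_i\in V_i$ be general. By $(*)$, the sections $f_2,f_3$ do not vanish on $Z_1$ and $f_0,f_1$ do not vanish on $Z_2$. So for $p\in Z_1\cup Z_2$ there is a unique $\kappa_p\in\IC^*$ such that $(f_0,\dots,f_3)$ satisfies the link at $p$. Put $\kappa_p=1$ on $Z_3$. The links become
\[ (f_3g_2-f_2g_3)|_{Z_1}=0,\qquad (f_1g_0-f_0g_1)|_{Z_2}=0 .\]
The curves $Z(f_2)$ and $Z(f_3)$ have no common component, again by $(*)$. Hence the kernel of
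\[ V_2\oplus V_3\to H^0(\km_2\otimes\km_3),\qquad (g_2,g_3)\mapsto f_3g_2-f_2g_3,\]
is spanned by $(f_2,f_3)$, and the image has dimension $n_1+\nu'-1\geq n_1$. This map is defined without reference to $Z_1$, so a general $Z_1$ imposes independent conditions on its image. The same argument applies to the links at $Z_2$. Each of the two independence statements is thus a non-empty open condition on the irreducible variety of all data $(Z_1,Z_2,Z_3,f_0,\dots,f_3)$, and both hold for general data.

We conclude that the $10n$ equations are independent at $t=0$, hence for small $t$. So the open set $Q^\circ\subset Q_n$ where the triple points impose independent conditions on $W$ is non-empty. For $q\in Q^\circ$ the sheaf $\kg(\ke_q)$ has no higher cohomology, because $\kg(\kf)$ has none.

\smallskip
\emph{Step 4: condition \textup{(G2)}.}
Let $\Sigma\subset Q_n\times W$ be the scheme of pairs $(q,\eta)$ such that the $2$-jets of $\eta$ at the $q_i$ vanish. Its part $\Sigma^\circ$ over $Q^\circ$ is a vector bundle over $Q^\circ$. Hence the closure $\overline{\Sigma^\circ}$ is an irreducible component of $\Sigma$. It suffices to show that each of the open conditions (G1) and (G2) holds at some point of this component.

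As the system has constant rank near $t=0$, the solution $(f_i)$ extends to a solution $(f_i(t))$. Let $\eta_t$ be the section obtained from it by \eqref{eq: rescaled}. The four sections $f_i$ have no common zero. Outside $Z$ this follows from $(*)$, while $f_3$, $f_0$, $f_2$ do not vanish on $Z_1$, $Z_2$, $Z_3$ respectively. The same then holds for the $f_i(t)$, so $(q(t),\eta_t)\in\Sigma^\circ$ satisfies (G2) for small $t\neq0$.

\smallskip
\emph{Step 5: condition \textup{(G1)}.}
Letting $t\to0$ we find that $\overline{\Sigma^\circ}$ contains $(q(0),\eta_0)$, where $\eta_0=f_0u^3+f_3v^3$. Here $q(0)$ consists of the points of $\{v=0\}$ over $Z_1\cup Z_3$ and the points of $\{u=0\}$ over $Z_2$. Condition (G1) fails for $\eta_0$ over $Z_3$, because $f_3$ vanishes there. To get around this we show that $\Sigma$ is smooth at $(q(0),\eta_0)$.

Consider the differential of the $10n$ equations of $\Sigma$, with values in the sum of the spaces of $2$-jets. Moving the point over $p\in Z_1$ along its fibre contributes the $2$-jet of $\partial_z\eta_0$, which is $3f_3(p)z^2\neq0$. Likewise, moving the point over $p\in Z_2$ contributes $3f_0(p)(u/v)^2\neq0$. Modulo these vectors, the restriction of the differential to $W$ is the direct sum of the restriction maps $H^0(\km_i)\to H^0(\km_i\otimes\ko_S/\kj_i')$, where
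\[ \kj_0'=\ki_1^3\ki_3^3,\qquad \kj_1'=\ki_1^2\ki_3^2,\qquad \kj_2'=\ki_2^2\ki_3,\qquad \kj_3'=\ki_2^3 .\]
The colength of $\kj_i'$ is at most $\ell_i+2n_3$, so these maps are surjective by $(*)$. This proves smoothness.

Therefore $\overline{\Sigma^\circ}$ is the only component of $\Sigma$ through $(q(0),\eta_0)$. It must contain the linear space
\[ \bigl\{(q(0),\,g_0u^3+g_3v^3)\ :\ g_0\in H^0(\kj_0'\otimes\km_0),\ g_3\in H^0(\kj_3'\otimes\km_3)\bigr\}\subset\Sigma ,\]
which passes through that point. Take $g_0,g_3$ general. By $(*)$ and Bertini's theorem, the curves $Z(g_0)$ and $Z(g_3)$ have ordinary triple points at $Z_1\cup Z_3$ and at $Z_2$ respectively, are smooth elsewhere, and meet transversally at points outside $Z$. Over these intersection points the surface $g_0u^3+g_3v^3=0$ is smooth, since $dg_0$ and $dg_3$ are independent. Where $g_3\neq0$ it is given by $z^3=-g_0/g_3$. There it is singular only over the triple points of $Z(g_0)$, and its tangent cones are smooth cubics. The situation where $g_0\neq0$ is symmetric. So (G1) holds.
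\end{proof}

\section{Asymptotic considerations}\label{sect: asymptotics}

It remains to choose $\kf$ and the $n_i$ so that $\nu=\nu'$ and \eqref{eq: room} holds. This requires $\kf$ to be unbalanced by a rather precise amount.

\begin{proof}[Proof of Theorem \ref{A}]
After replacing $A$ by a multiple and $D$ by finitely many divisors $D+rA$, we may assume that $A$ is very ample and that the determinant has the form $\ko_S(D+2mA)$. So we consider the bundles $\ke(mA)$, where $\ke$ is general with $\det\ke=\ko_S(D)$ and $c_2(\ke)=c$. We must prove the theorem for all $m$ once $c$ is large. All implied constants below depend only on $S$, $A$ and $D$.

By \eqref{eq: RR}, the polynomial $P(m)=\chi(\kg(\ke)(mA))$ has leading term $2A^2m^2$, and $c$ enters only through the summand $-10c$. For $c\gg0$ its roots are $\pm\sqrt{5c/A^2}+O(1)$. Let $m_1$ be the least integer greater than the positive root. Then condition (iii) for $\ke(mA)$ is equivalent to $m\geq m_1$. Since (i) implies (ii) and $A$ is effective, it suffices to prove that
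\begin{itemize}
\item[(a)] $H^0(\kg(\ke)(mA))=0$ for $m=m_1-1$;
\item[(b)] $\ke(mA)$ is admissible and $\kg(\ke)(mA)$ has no higher cohomology for $m\geq m_1$.
\end{itemize}

Put $\Theta=m_1^2A^2/2$, and write $\approx$ for equality up to $O(m_1)$. Then $c\approx0.4\,\Theta$. We choose
\[ k=\lfloor0.26\,m_1\rfloor,\qquad \kf=\ko_S(D+kA)\oplus\ko_S(-kA),\qquad n=c-c_2(\kf)\approx0.5352\,\Theta .\]
We have $h^0(\End_0\kf\otimes\omega_S(C))\approx(2k)^2A^2/2\approx0.2704\,\Theta$, which is less than $n$. By Lemma~\ref{lem: stable} and Theorem \ref{thm: irreducible}, for general $q$ the sheaf $\ke_q$ deforms, over a smooth base, to the general bundle $\ke$.

We apply Proposition \ref{prop: interpolation} to $\kf(mA)$, for which
\[ \km_i=\ko_S\bigl((2-i)D+(m+(3-2i)k)A\bigr).\]
For $m\geq m_1-1$ the coefficient of $A$ is at least $0.22\,m_1-1$. So for $c\gg0$ all the required bundles interpolate, by Theorem \ref{thm: AH}.

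First let $m\in\{m_1-1,m_1\}$, and write $\chi_i=\chi(\km_i)$. As $\chi_i$ is quadratic in $i$, we have $\chi_0-\chi_3=3(\chi_1-\chi_2)$. Substituting $n_2=n-n_1-n_3$ gives
\[ \nu-\nu'=4(\chi_1-\chi_2+2n-4n_1-3n_3).\]
There are unique integers $n_1$ and $n_3\in\{0,1,2,3\}$ for which this vanishes, and then $\nu=\nu'=P(m)/2$. From $\chi_i\approx(1+0.26(3-2i))^2\,\Theta$ we get $n_1\approx0.5276\,\Theta$ and $n_2\approx0.0076\,\Theta$, so both are positive. The coefficients of $\Theta$ in the two sides of \eqref{eq: room} are exactly as follows.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$i$ & $0$ & $1$ & $2$ & $3$\\
\midrule
$\chi(\km_i(-A))$ & $3.1684$ & $1.5876$ & $0.5476$ & $0.0484$\\
$\ell_i+2n_3$ & $3.1656$ & $1.5828$ & $0.0228$ & $0.0456$\\
\bottomrule
\end{tabular}
\end{center}
Hence \eqref{eq: room} holds for $c\gg0$.

For $m=m_1-1$ we have $\nu=\nu'\leq0$, and (a) follows from Propositions \ref{prop: interpolation}(i) and \ref{prop: smoothing}.

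For $m=m_1$ we have $\nu=\nu'\geq1$. For $m>m_1$ we keep the numbers $n_1,n_2,n_3$ chosen for $m_1$. The numbers $\chi(\km_i)=h^0(\km_i)$ and $\chi(\km_i(-A))=h^0(\km_i(-A))$ do not decrease with $m$, so \eqref{eq: room} and $\nu,\nu'\geq1$ remain true. By Propositions \ref{prop: interpolation}(ii) and \ref{prop: smoothing}, the bundle $\kg(\ke)(mA)$ has no higher cohomology and has a section defining a smooth triple cover. The cover is connected, since $\ke(mA)$ is $\mu$-stable of positive slope and so its dual has no sections. This proves (b).
\end{proof}

\section{Triple planes}\label{sect: planes}

From now on $S=\IP^2$, and Chern classes are integers.

\subsection{All semistable bundles}
We call a $\mu$-semistable rank two bundle $\kn$ \emph{normalised} if $c_1(\kn)=-\varepsilon$ with $\varepsilon\in\{0,1\}$. For a bundle with this first Chern class, $\mu$-semistability means $H^0(\kn(\varepsilon-1))=0$. The following estimates are of a classical kind, and we include the short proof.

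\begin{lem}\label{lem: regularity}
Let $\kn$ be normalised with $c_2(\kn)=k$, and put $h(t)=h^1(\kn(t))$. Then $H^2(\kn(t))=0$ for $t\geq-2$, and $h(-1)=k$. If $t\geq0$ and $h(t)>0$, then $h(t-1)\geq h(t)+1$. If in addition $H^1(\kn(t)|_L)=0$ for all lines $L$, then $h(t-1)\geq h(t)+2$. In particular, $\kn$ is $k$-regular.
\end{lem}
\begin{proof}
The first two claims follow from Serre duality and Riemann--Roch, which also give $h(0)=k-1$ if $\varepsilon=1$.

Let $t\geq\varepsilon$. On a general line, $\kn|_L=\ko_L\oplus\ko_L(-\varepsilon)$ by the Grauert--M\"ulich theorem \cite{OSS}. So the equation of $L$ gives a surjection $H^1(\kn(t-1))\to H^1(\kn(t))$. If it is injective, then $H^0(\kn(t))\to H^0(\kn(t)|_L)$ is onto. Since $\kn(t)|_L$ is globally generated, this persists for all larger $t$. All further maps on $H^1$ are then injective, and $h(t)=0$ by Serre vanishing.

Under the additional hypothesis, every non-zero linear form gives a surjection. Dually, the kernel of
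\[H^0(\ko(1))\otimes H^1(\kn(t))^\vee\to H^1(\kn(t-1))^\vee\]
contains no non-zero decomposable tensor. The cone of decomposable tensors has dimension $h(t)+2$, so $h(t-1)\geq h(t)+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $\ke=\kn(a)$ with $\kn$ normalised, $c_1(\kn)=-\varepsilon$ and $c_2(\kn)=k$. Then $c_1=2a-\varepsilon$ and $\Delta=4k-\varepsilon$. The inequality in the theorem says $a\geq2k$, and the excluded pair is $(\varepsilon,k,a)=(0,1,2)$.

\smallskip
\emph{Necessity.} Suppose that $a<2k$ or $(\varepsilon,k,a)=(0,1,2)$. Then $k\geq1$, and a general cokernel
\[ 0\to\ko(-k-1)\to\ko(-\varepsilon)\oplus\ko(-1)\oplus\ko(-k)\to\kn\to0\]
is a normalised bundle with $c_2=k$. The bundle $\kn(a)$ has $d=a-k-1$ and $(a_1,a_2,a_3)=(k+1-\varepsilon,k,1)$, and it satisfies none of the conditions of Theorem \ref{C}.

\smallskip
\emph{Sufficiency.} Let $a\geq2k$ and $(\varepsilon,k,a)\neq(0,1,2)$. We have $H^0(\ke^\vee)=0$ and $\kg(\ke)=(\Sym^3\kn)(a+\varepsilon)$. Put $r=\lfloor(a+\varepsilon)/3\rfloor$, so that
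\begin{equation}\label{eq: r}
2k\leq3r+2-\varepsilon .
\end{equation}
If $\kn(r)$ is globally generated, then Theorem \ref{thm: CE} applies. Assume that it is not. Then $h(r-1)>0$, and $k\geq r+1$ by Lemma \ref{lem: regularity}.

Let $j$ be maximal such that $\kn$ has a quotient $\ko_L(-j)$ for some line $L$. We have $j\geq1$, because a bundle that is trivial on all lines is trivial \cite{OSS}. We claim that
\begin{equation}\label{eq: j}
j+k\geq2r+2 .
\end{equation}
This is clear if $j>r$. Otherwise, note that $H^1(\kn(t)|_{L'})=0$ for all lines $L'$ once $t\geq j-1$. Lemma \ref{lem: regularity} for $t=0,\dots,r-1$ then gives $k\geq1+(j-1)+2(r-j+1)$, which is \eqref{eq: j}.

The bundle $\kn'=\ker(\kn\to\ko_L(-j))$ has $c_1=-\varepsilon-1$ and $c_2=k+\varepsilon-j$. There are three cases.
\begin{itemize}
\item If $\varepsilon=1$, then $\kn'(1)$ is normalised with $c_2=k-j$.
\item If $\varepsilon=0$ and $H^0(\kn)=0$, then $\kn'$ is normalised with $c_2=k-j$.
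\item Otherwise $\kn/\ko=\ki_Z$ for a finite scheme $Z$ of length $k$, and $j$ is the maximal length of a collinear subscheme of $Z$. Moreover $\kn'/\ko=\ki_{Z'}(-1)$, where $Z'\subset Z$ is residual to $Z\cap L$ and has length $k-j$.
\end{itemize}
The ideal of a finite scheme of length $l$ is $l$-regular, and it is $(l-1)$-regular if the scheme is not collinear. So in every case $k\geq j$ and $\kn'$ is $(k-j+1)$-regular. In the second case it is even $(k-j)$-regular.

We claim that $\kn'$ is $r$-regular. By \eqref{eq: j} and \eqref{eq: r},
\[k-j+1\leq2k-2r-1\leq r+1-\varepsilon .\]
So only the third case remains, with $k-j=r$ and $2k=3r+2$. Then $r$ is even and $j=r/2+1$. The value $r=0$ gives the excluded triple. If $r=2$, then $Z$ has length four and no collinear subscheme of length three. So it is a complete intersection of two conics and $\kn(2)$ is globally generated, contrary to our assumption. If $r\geq4$, then $Z'$ has length $r>j$ and is not collinear, and the claim follows.

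Thus $\Sym^3\kn'(a+\varepsilon)$, by which we mean the twist of $\Sym^3\kn'$, is globally generated. As $\kn(r)$ is not globally generated, we must have $j>r$. Hence $H^1(\kn'(j))=0$, and some $w\in H^0(\kn(j))$ maps to $1\in H^0(\ko_L)$.

Put $s=a+\varepsilon-2j\geq2(k-j)+\varepsilon$. There is a section $\sigma$ of $\kn'(s)$ that has no zero on $L$ and has non-zero image in $\kn(s)|_L$. Indeed, if $\kn'(s)$ is globally generated, a general section will do. If not, we are in the third case with $k=j$ and $s=0$. Then $\kn'=\ko\oplus\ko(-1)$ and we take the section of $\ko$.

Now apply Lemma \ref{lem: base curve} to $\ke'=\kn'(a)$ and $\eta_1=w^2\sigma$. The curve $\Gamma\cong L$ is the common zero scheme of the linear forms in $\kn'$, so its conormal bundle is a twist of $\kn'|_L$. Hence $\sigma$ vanishes on $\Gamma$ with nowhere vanishing differential, while $w$ has no zero on $\Gamma$. This gives condition (i) of the lemma. Condition (ii) holds because $w$ and $\sigma$ are independent at the general point of $L$. So $\ke$ is admissible.
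\end{proof}

\subsection{The general stable bundle}
Recall that the non-empty moduli spaces of stable rank two bundles on $\IP^2$ are irreducible, see \cite{OSS}.

\begin{cor}\label{cor: plane}
For all but finitely many pairs $(c_1,c_2)$ for which stable rank two bundles on $\IP^2$ exist, the general one is admissible if and only if \eqref{eq: plane} holds.
\end{cor}
\begin{proof}
For $\Delta\geq\Delta_0$ this is Theorem \ref{A}, because $3c_1^2+3c_1+4-10c_2$ is even. Fix one of the finitely many values $0<\Delta<\Delta_0$. If $c_1\leq0$, then no bundle is admissible, since the branch curve of a connected cover is non-empty and has degree $2c_1$. If $c_1\gg0$, then \eqref{eq: plane} holds and all stable bundles are admissible by Theorem \ref{B}.
\end{proof}

\begin{exam}\label{exam: exceptions}
The pair $(5,8)$ satisfies \eqref{eq: plane} and is an exception. Indeed, if $\ke$ is stable with these Chern classes, then $\chi(\ke(-2))=2$, and a section of $\ke(-2)$ vanishes on a scheme of length two. This scheme is the intersection of a line and a conic. So $\ke$ is nearly split with $d=0$ and $(a_1,a_2,a_3)=(2,2,1)$, and it is not admissible by Theorem \ref{C}.
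\end{exam}

\begin{exam}
Generality is needed for both implications in Corollary \ref{cor: plane}. Theorem \ref{B} with $c_1$ odd provides stable bundles that satisfy \eqref{eq: plane} and are not admissible. In the other direction, the triple planes of type VII in \cite{FPV} have $(c_1,c_2)=(8,22)$. Pulling one back by a general map $\IP^2\to\IP^2$ given by forms of degree $l$ yields a smooth triple plane with Chern classes $(8l,22l^2)$, which violate \eqref{eq: plane} for every $l\geq1$.
\end{exam}

\subsection{Geography}
We finish by locating the surfaces just constructed. The next statement holds for every Tschirnhausen bundle.

\begin{prop}
Let $f\colon T\to\IP^2$ be a smooth connected triple plane with $c_1\geq6$ and $3c_2<c_1^2-2c_1+3$. Then $T$ is minimal of general type.
\end{prop}
\begin{proof}
Let $H$ be the pullback of a line. By \cite{Mi}, we have $H^2=3$, $K_T.H=2c_1-9$ and
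\[ K_T^2=27-12c_1+2c_1^2-3c_2,\qquad \chi(\ko_T)=3+\tfrac12(c_1^2-3c_1)-c_2 .\]
Thus $K_T.H>0$ and $K_T^2>(c_1-4)(c_1-6)\geq0$, so $T$ is of general type. Suppose that $E$ is a $(-1)$-curve, and let $e=H.E\geq1$. The intersection form is negative definite on $H^\perp$. The Cauchy--Schwarz inequality for the projections of $K_T$ and $E$ to $H^\perp$ gives the first of the inequalities
\[ (9c_2-2c_1^2)(e^2+3)\geq\bigl((2c_1-9)e+3\bigr)^2\geq(c_1-3)^2(e+1)^2\geq(c_1-3)^2(e^2+3),\]
and the second holds because $(c_1-6)(e-1)\geq0$. Hence $3c_2\geq c_1^2-2c_1+3$, a contradiction.
\end{proof}

The strict inequality cannot be relaxed, as the non-minimal triple planes of \cite{IPR} with $d=1$ and $(a_1,a_2,a_3)=(4,2,1)$ have $(c_1,c_2)=(9,22)$. For $c_1\geq29$ the hypothesis follows from \eqref{eq: plane}. So, apart from finitely many families, the triple planes with general stable Tschirnhausen bundle are minimal of general type. By Corollary \ref{cor: plane} the limits of $c_2/c_1^2$ for these surfaces fill the interval $[1/4,3/10]$, and therefore the limits of their slopes $K_T^2/\chi(\ko_T)$ fill exactly the interval $[5,11/2]$.

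\end{document}
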